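\documentclass[a4paper,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Cone}{\operatorname{Cone}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The Least Distortion of Closed Manifolds in Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distortion of a subset of Euclidean space is the supremum of the
ratio between its inner and outer distances. Gromov proved that a
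compact manifold of distortion less than $\pi/2$ is simply connected,
and asked for the infimum of the distortion over the embeddings of a
given space. We prove that every closed connected smooth manifold
embeds smoothly in some $\R^N$ with distortion less than
$\pi/2+\epsilon$. Hence the infimum, taken over all $N$, is exactly
$\pi/2$ whenever the manifold is not simply connected. For simply
connected manifolds of dimension other than four it is at most a
universal constant smaller than $\pi/2$. We end with a discussion of
finite complexes.
\end{abstract}
\maketitle

\section{Introduction}

Two points $x,x'$ of a path connected set $X\subset\R^N$ have an
\emph{outer distance} $|x-x'|$ and an \emph{inner distance}
$d_{in}(x,x')$, the infimum of the lengths of the paths joining them
in $X$. The \emph{distortion} of $X$ is
\begin{align*}
\delta(X):=\sup_{x\neq x'}\frac{d_{in}(x,x')}{|x-x'|}.
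\end{align*}
It equals $1$ for convex sets and $\pi/2$ for round spheres. It is
finite exactly when $X$ is normally embedded in the sense of Birbrair
and Mostowski \cite{BM}. For a compact space $X$ we let $\delta_*(X)$
be the infimum of $\delta(f(X))$ over all $N$ and all topological
embeddings $f\colon X\to\R^N$.

The relation between distortion and topology was first studied by
Gromov \cite{Gro78,Gro99}. He proved that a compact manifold $M$
satisfies
\begin{align}
\pi_1(M)\neq 1\quad\Longrightarrow\quad \delta_*(M)\geq\pi/2,
\label{gromov}
\end{align}
see \cite[1.14]{Gro99} or \cite[Proposition 3]{BSZ}. For knots in
$\R^3$ complicated topology can force arbitrarily large distortion, as
was shown by Pardon \cite{Par} and by Gromov and Guth \cite{GG}.
Complex algebraic sets of small distortion were recently studied by
Fernandes and Sampaio \cite{FS}. For the related local invariant, the
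normal curvature of a submanifold of the unit ball, Gromov
\cite{Gro22} obtained the bound $\sqrt3$ for all closed manifolds in
large codimension, and Petrunin \cite{Pet} proved that it is
asymptotically sharp for tori.

In \cite[1.14]{Gro99} Gromov poses the problem of evaluating the
infimum of the distortions of the embeddings of a given space. The
value $\pi/2$ is attained by some very symmetric manifolds, such as
products of round spheres and Veronese projective spaces. Baader,
Studer and Z\"ust \cite{BSZ} solved the problem for orientable surfaces
of positive genus: chains of thin tori in $\R^3$ have distortion
arbitrarily close to $\pi/2$. We know of no earlier evaluation for
general manifolds of any dimension greater than two.

Here we solve the problem, with the ambient dimension left free, for
all closed smooth manifolds that are not simply connected. The answer
does not depend on the manifold:
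\begin{align*}
\delta_*(M)=\pi/2\qquad\text{whenever }\pi_1(M)\neq1
\end{align*}
(Theorem \ref{main}). We also find a universal constant $D_0<\pi/2$
such that $\delta_*(M)\leq D_0$ for every simply connected closed
smooth manifold of dimension other than four (Theorem
\ref{simplyconnected}). So in these dimensions the converse of
\eqref{gromov} holds. Both upper bounds are obtained with smooth
embeddings.

The proof builds a Riemannian metric on $M$ one handle at a time, each
handle on a much larger scale than the previous one. Between two such
scales $M$ is a cone over a very large link. In such a cone most pairs
of points are joined through the apex, and a Gaussian kernel embeds it
in Hilbert space with distortion close to $\sqrt2$, whatever the
topology of the link. The work lies in attaching the handles without
exceeding $\pi/2$.

Section \ref{prelim} reduces the problem to embeddings in Hilbert space
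and shows how to glue these at a cone point. Section \ref{models}
describes the local models and passes from local to global estimates.
In Section \ref{high} we attach handles of index at least two, which
settles the simply connected case. Handles of index one are treated in
Section \ref{low}. In Section \ref{complexes} we consider finite
complexes, and show that the bound $\pi/2$ fails for a graph.

\section{Preliminaries on embeddings in Hilbert space}\label{prelim}

Throughout, $\HH$ denotes a separable real Hilbert space.

\begin{Definition}
For a metric space $(X,d)$ let $c(X)$ be the infimum of the numbers $D$
for which there is a map $F\colon X\to\HH$ with
\begin{align*}
d(x,x')/D\leq|F(x)-F(x')|\leq d(x,x')\qquad\text{for all }x,x'\in X.
\end{align*}
\end{Definition}

For example, $c(X,d_{in})\leq\delta(X)$ for every $X\subset\R^N$.

\begin{Remark}\label{conventions}
Manifolds are smooth, but Riemannian metrics are only required to be
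continuous. When smooth Riemannian manifolds are glued by an isometry
of their boundaries, we use the unit normal collars to define the
smooth structure. The glued metric is then continuous. We write
$\lambda L$ for the Riemannian manifold $L$ with all lengths multiplied
by $\lambda$. The letter $C$ stands for various positive constants.
\end{Remark}

We first show that it is enough to find a metric on $M$ with small
$c(M)$.

\begin{Proposition}\label{smoothing}
Let $M$ be a compact connected Riemannian manifold, possibly with
boundary, and let $D>c(M)$. Then there is a smooth embedding
$f\colon M\to\R^N$, for some $N$, with $\delta(f(M))<D$.
\end{Proposition}

\begin{proof}
By approximation we may assume that the metric is smooth. Let
$F\colon M\to\HH$ be as in the definition, with a constant less than
$D$. Suppose first that $M$ is closed. Choose vector fields
$V_1,\dots,V_n$ spanning every tangent space, and let $\Phi_s$ be the
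time one flow of $\sum s_iV_i$. Let $B\subset\R^n$ be a small closed
ball about $0$, with normalized Lebesgue measure. Then the $\Phi_s$,
$s\in B$, are bilipschitz with constant close to $1$, and
$s\mapsto\Phi_s(x)$ is a submersion on $B$ for every $x$. For a
continuous $G\colon M\to\HH$ define
\begin{align*}
\widetilde G\colon M\to L^2(B;\HH),\qquad
\widetilde G(x)(s)=G(\Phi_s(x)).
\end{align*}
The two bilipschitz bounds of $\widetilde F$ are as close as we wish to
those of $F$.

The images of the measure under the maps $s\mapsto\Phi_s(x)$ have
uniformly bounded densities. Hence
$\|\widetilde G\|_{C^1}\leq C\|G\|_{W^{1,2}}$ for smooth $G$. The
Lipschitz map $F$ is a limit of smooth maps, uniformly and in
$W^{1,2}$, so $\widetilde F$ is $C^1$. By compactness it can be
approximated in $C^1$ by a smooth map $f$ into a finite dimensional
subspace. The Lipschitz constant of $f-\widetilde F$ is then small.
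Thus $f$ is an embedding and
$\delta(f(M))\leq\operatorname{Lip}(f)\operatorname{Lip}(f^{-1})<D$.

If $M$ has boundary, first push $M$ slightly into its interior along a
collar, which is bilipschitz with constant close to $1$. Then use
vector fields with compact support in the interior that span along the
image.
\end{proof}

For a closed Riemannian manifold $(L,g)$ let $\Cone(L)$ be
$L\times(0,\infty)$ with the metric $dr^2+r^2g$, together with a single
apex $o$. We call $L$ the \emph{link}. A Riemannian manifold has a
\emph{conical end over} $L$ if it is obtained by gluing a part
$\{r\geq r_0\}$ of $\Cone(L)$ to a compact manifold, its \emph{core}.

The next proof uses the gluing of embeddings over annuli of Baudier and
Lancien \cite{BL}, in the logarithmically slow form due to Ostrovska
and Ostrovskii \cite{OO}.

\begin{Proposition}\label{gluing}
Let $X$ be a connected manifold with a conical end over $L$. Let $Y$ be
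a length space with a point $o$ near which it is isometric to
$\Cone(L)$ near the apex. Suppose that $c(X),c(Y)<D$. If a sufficiently
small ball about $o$ is replaced by a rescaled copy of the core of $X$,
then the resulting length space $Z$ has $c(Z)<D$.
\end{Proposition}

\begin{proof}
Rescale so that the core $K$ replaces the unit ball and $Y$ is conical
up to radius $T^3$, with $T$ large. For $x\in Z$ put $\bar x=o$ and
$\varrho(x)=1$ if $x\in K$, and otherwise $\bar x=x\in Y$ and
$\varrho(x)=d_Y(o,x)$. The function $\varrho$ is $1$-Lipschitz. Let
$\varrho(x)\leq\varrho(x')$. If $\varrho(x')\leq T^2$, then
$d_Z(x,x')=d_X(x,x')$. If $\varrho(x')\geq T$, then
$d_Z(x,x')=(1+O(1/T))\,d_Y(\bar x,\bar x')$. Indeed, a path from $x'$
that meets the replaced part has length at least $T-1$, and it can be
transferred to the other space at bounded cost.

Take embeddings $F_X,F_Y$ with constants less than $D$, vanishing at a
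point of $K$ and at $o$ respectively. Let $\alpha$ equal $0$ for
$\varrho\leq T$ and $\pi/2$ for $\varrho\geq T^2$, and let it be affine
in $\log\varrho$ in between. Put
\begin{align*}
F(x)=\cos\alpha(x)\,F_X(x)\oplus\sin\alpha(x)\,F_Y(\bar x).
\end{align*}
Then $F(x')-F(x)$ differs from
\begin{align*}
\cos\alpha(x')\big(F_X(x')-F_X(x)\big)\oplus
\sin\alpha(x')\big(F_Y(\bar x')-F_Y(\bar x)\big)
\end{align*}
by at most
$C\varrho(x)(\alpha(x')-\alpha(x))\leq Cd_Z(x,x')/\log T$. The claim
follows for large $T$.
\end{proof}

\begin{Corollary}\label{changelink}
Let $g_s$, $s\in[0,1]$, be a continuous path of metrics on $L$ with
$c(\Cone(L,g_s))<D$ for all $s$. If a connected manifold has a metric
with $c<D$ and a conical end over $(L,g_0)$, then it also has one with
$c<D$ and a conical end over $(L,g_1)$.
\end{Corollary}

\begin{proof}
The number $c(\Cone(L,g_s))$ is continuous in $s$, so its maximum is
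less than $D$. Subdivide the path finely. For consecutive metrics
$g,g'$ let $Y$ be the cone with metric
$dr^2+r^2((1-\chi(r))g+\chi(r)g')$, where $\chi$ increases from $0$ to
$1$ on $[1,2]$. It is bilipschitz to $\Cone(L,g)$ with constant close
to $1$, so $c(Y)<D$. Apply Proposition \ref{gluing} repeatedly.
\end{proof}

We now explain how cones will be embedded. Let $\Gamma$ map $L$ to the
unit sphere of $\HH$. For $x,x'\in L$ write $d=d_L(x,x')$ and
$\kappa=\langle\Gamma(x),\Gamma(x')\rangle$. Then
\begin{align*}
d_{\Cone(L)}\big((x,r),(x',r')\big)^2
 &=(r-r')^2+2rr'(1-\cos\min\{d,\pi\}),\\
|r\Gamma(x)-r'\Gamma(x')|^2&=(r-r')^2+2rr'(1-\kappa).
\end{align*}
We therefore consider the function
\begin{align*}
R(d,\kappa):=\frac{1-\cos\min\{d,\pi\}}{1-\kappa},
\end{align*}
which is nondecreasing in both variables. For $A\geq1$ we say that
$\Gamma$ \emph{has ratio} $A$ if $R(d,\kappa)\leq A$ for all
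$x\neq x'$. In that case the map $r\Gamma$ shrinks distances in the
cone by a factor of at most $\sqrt A$. If $\Gamma$ is
$\lambda$-Lipschitz with $\lambda\geq1$, then so is $r\Gamma$.

Our basic tool is the \emph{Gaussian map} $\gamma$ from a Euclidean
space to $\HH$, given by Schoenberg \cite{Sch}. It satisfies
$\langle\gamma(x),\gamma(x')\rangle=e^{-|x-x'|^2/2}$ and is
$1$-Lipschitz. The estimates we need are collected in one lemma.

\begin{Lemma}\label{numerical}
Let $d>0$.
\begin{enumerate}[(a)]
\item If $\kappa\leq e^{-d^2/2}$, then $R(d,\kappa)\leq2.04$.
\item If $\kappa\leq e^{-s^2/2}$, where $d\leq\frac32s$ or $s\geq1.9$,
then $R(d,\kappa)\leq2.44$.
\item If $\kappa\leq e^{-U-U^2/6}$, where $U=2d^2/\pi^2$, then
$R(d,\kappa)\leq\max\{2.44,\frac{\pi^2}4e^{-U/100}\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) If $d\geq2.85$, then $\kappa<0.018$, and $R\leq2/(1-\kappa)$
suffices. The inequality $e^{-d^2/4}\leq\cos(d/2)$ holds at $d=2.85$.
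It therefore holds for smaller $d$, because $-d^{-2}\log\cos(d/2)$ is
increasing. It gives $R\leq2$.

The product formulas for $\sin$ and $\sinh$ give
$\log\frac{\sin u}u\leq-\frac{u^2}6-\frac{u^4}{180}$ and
$\log\frac{\sinh u}u\geq\frac{u^2}6-\frac{u^4}{180}$. Since
$1-e^{-x}=2e^{-x/2}\sinh(x/2)$, we get for $d\leq\pi$ and $0<x\leq3$
\begin{align}
R(d,e^{-x})\leq\frac{d^2}{2x}
\exp\Big(\frac x2-\frac{x^2}{26}-\frac{d^2}{12}-\frac{d^4}{1440}\Big).
\label{Rbound}
\end{align}

(b) If $s\geq1.9$, then $\kappa<0.17$ and $R<2.41$. Otherwise
$d<\pi$, and \eqref{Rbound} with $x=2d^2/9$ gives
\begin{align*}
R\leq\tfrac94\exp\big(\tfrac{d^2}{36}-\tfrac{d^4}{400}\big)
\leq\tfrac94e^{25/324}<2.44.
\end{align*}

(c) If $U\geq3/2$, then again $\kappa<0.17$. Otherwise use
\eqref{Rbound} with $x=U(1+U/6)$. The exponent is at most
$0.089U+0.028U^2$, and $d^2/2x\leq\frac{\pi^2}4\exp(-U/6+U^2/72)$. So
$R\leq\frac{\pi^2}4\exp(-0.077U+0.042U^2)\leq\frac{\pi^2}4e^{-U/100}$.
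\end{proof}

\section{Geometry of the model spaces}\label{models}

Fix the dimension $m\geq2$. A \emph{graded manifold} is a complete
Riemannian $m$-manifold $W$ with a $1$-Lipschitz function $t$. We put
$r=e^t$ and let $d^t$ be the distance of the metric multiplied by
$r^2$. Lengths in this metric are called \emph{weighted}. For
$W=L\times\R$, with $t$ the last coordinate, this gives $\Cone(L)$. If
$x,x'$ are at unweighted distance $s$, then
\begin{align}
d^t(x,x')\geq(1-e^{-s})\max\{r,r'\},\label{weighted}
\end{align}
because $t$ is $1$-Lipschitz. Here and below primes refer to the second
point.

\subsection{The models}
Let $k\geq2$ and $l=m-k\geq0$. Let $Q_\rho\subset\R^{k+1}$ be a closed
cap of angular radius $\pi/4$ in the $k$-sphere of radius
$\sqrt2\rho$. Its boundary is a round sphere $S_\rho^{k-1}$ of radius
$\rho$, and its outer diameter is $2\rho$. Its distortion is
$\pi/\sqrt8$. The \emph{model links} are the following spaces, with
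their inner metrics:
\begin{enumerate}[(A)]
\item $\R^{m-1}$, and the cylinders $S^{k-1}_\rho\times\R^l$;
\item the capped cylinders
$\partial(Q_\rho\times\Pi)=(S_\rho^{k-1}\times\Pi)\cup
(Q_\rho\times\partial\Pi)$, where $\Pi\subset\R^l$ is a half-space;
\item the boundary of the $\rho$-neighbourhood of a ray in $\R^m$, for
$\rho\geq1$.
\end{enumerate}
We call the two pieces in (B) the \emph{side} and the \emph{cap}. The
Gaussian map alone has a ratio slightly above $\pi^2/4$ on cylinders of
small radius, so we replace it there by a quadratic map.

\begin{Lemma}\label{linkmaps}
Every model link has a $1$-Lipschitz map $\Gamma$ of ratio
$\max\{2.44,\frac{\pi^2}4e^{-\rho^2/100}\}$. For $\R^{m-1}$ there is
one of ratio $2.04$.
\end{Lemma}

\begin{proof}
Let $s$ denote the outer distance. For $\R^{m-1}$ and for (C) take
$\Gamma=\gamma$. The set in (C) has reach at least $1$, and for such a
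set $d\leq2\arcsin(s/2)$ when $s<2$, see \cite{BLW}. Hence
$d\leq\frac32s$ when $s\leq1.9$, and Lemma \ref{numerical} applies.

For the cylinders and for (B) we define $\Gamma$ on all of
$Q_\rho\times\R^l$. If $\rho\geq1$, put $\Gamma(w,y)=\gamma(w,y)$. If
$\rho<1$, add a constant coordinate to $w$ so that $|w|^2=2$, and put
$\Gamma(w,y)=\frac12\,w\otimes w\otimes\gamma(y)$. With $a=|w-w'|$ and
$b=|y-y'|$, the second map has
\begin{align}
\kappa=(1-a^2/4)^2e^{-b^2/2}\leq\exp(-s^2/2-a^4/16).\label{quadratic}
\end{align}
Both maps preserve lengths and have $\kappa\leq e^{-s^2/2}$. By Lemma
\ref{numerical}(b) only the pairs with $d>\frac32s$ remain.

If both points lie on the cap, then $d\leq\pi s/\sqrt8$. If one lies on
the cap and the other on the side, first move $w$ to $w'$ in the cap
and then $y$ to $y'$ in the side. This gives
\begin{align}
d\leq\pi a/\sqrt8+b\leq s\sqrt{1+\pi^2/8}<\tfrac32s.\label{twolegs}
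\end{align}
So we may assume that both points lie on the side. By monotonicity of
$R$ we may take $d^2=\rho^2\theta^2+b^2$, where $\theta$ is the angle
between $w$ and $w'$ in $S_\rho^{k-1}$. Since $a=2\rho\sin(\theta/2)$,
\begin{align*}
\tfrac94(a^2+b^2)<\rho^2\theta^2+b^2\leq\tfrac{\pi^2}4a^2+b^2.
\end{align*}
This forces $\theta>2.9$ and $b^2\leq a^2/5$. If $\rho\geq1$, then
$s\geq2\sin1.45>1.9$ and Lemma \ref{numerical}(b) applies. If $\rho<1$,
then $U=2d^2/\pi^2$ satisfies $\rho^2\leq U\leq s^2/2\leq0.6a^2$. So
$\kappa\leq e^{-U-U^2/6}$ by \eqref{quadratic}, and Lemma
\ref{numerical}(c) applies.
\end{proof}

Let $\eta\in(0,1/100]$ be a small absolute constant, fixed in the next
lemma, and put
\begin{align*}
D_0:=\tfrac\pi2\,e^{-\eta^2/200}.
\end{align*}
Then $2.46<D_0^2<\pi^2/4$. The \emph{models} are the graded manifolds
$L\times\R$, where $L$ is a model link, with $\rho\geq\eta$ in case
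(B), together with
\begin{enumerate}[(A)]\setcounter{enumi}{3}
\item $\partial(Q_\eta\times\Pi)$, where
$\Pi=\{\alpha t+\langle\beta,y\rangle\leq\text{const}\}\subset
\R^l\times\R$ is a half-space with $\alpha\geq0$.
\end{enumerate}
A model is \emph{thin} if it comes from a cylinder with $\rho<\eta$.
For $l=0$ the weighted metric on (D) is a narrow cone closed by a disc.
Gromov observed that such a surface has distortion less than $\pi/2$,
see \cite[Theorem 1]{BSZ}, and (D) is a version of his example with
parameters.

\begin{Lemma}\label{modelmaps}
There is a choice of $\eta$, independent of $m$, such that every model
$Z$ has the following properties.
\begin{enumerate}[1.]
\item There is a map $F\colon Z\to\HH$ with $|F|=r$ and
$d^t/D_*\leq|F(x)-F(x')|\leq d^t$. Here $D_*=\pi/2$ if $Z$ is thin, and
$D_*=D_0$ otherwise.
\item From each point there is a path that stays in a level set of $t$
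for a length of at most $2\eta$, and then decreases $t$ at unit speed
forever.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part 2 is clear: in (D), move to the side and then go down. For part 1
take $F=r\Gamma$, with $\Gamma$ from Lemma \ref{linkmaps}. Only the
lower bound in case (D) needs proof. Write $x=(w,p)$ with $p=(y,t)$.

The side is convex in the cone over $S^{k-1}_\eta\times\R^l$. Indeed,
parametrize a geodesic that misses the apex and is not radial by
arclength in the link. Then $y$ is affine and $t=\log r$ is convex, so
$\alpha t+\langle\beta,y\rangle$ is convex. The other geodesics consist
of radial segments. So for two points of the side the estimate follows
from Lemma \ref{linkmaps}. In the same way $\Pi$ is convex in
$\Cone(\R^l)$.

Now let one of the points lie on the cap. Suppose first that
$|p-p'|\geq\sqrt\eta$, and let $d_0$ be the distance of $p,p'$ in
$\Cone(\R^l)$. By \eqref{weighted},
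$d_0\geq\frac12\sqrt\eta\max\{r,r'\}$. Move both points, with $p$ and
$p'$ fixed, to a common $w_0\in\partial Q_\eta$. This costs at most
$6\eta\max\{r,r'\}$. As $\kappa\leq e^{-|y-y'|^2/2}$, Lemma
\ref{numerical}(a) gives
\begin{align*}
d^t(x,x')\leq(1+12\sqrt\eta)\,d_0
\leq(1+12\sqrt\eta)\sqrt{2.04}\;|F(x)-F(x')|.
\end{align*}
Suppose next that $|p-p'|\leq\sqrt\eta$. The paths used for
\eqref{twolegs} and just before it give
$d^t\leq\frac32\max\{r,r'\}|x-x'|$. With
$s=|(w,y)-(w',y')|\leq2\sqrt\eta$ we also have
\begin{align*}
|F(x)-F(x')|^2\geq rr'\big((t-t')^2+2(1-e^{-s^2/2})\big)
\geq(1-C\sqrt\eta)\max\{r,r'\}^2|x-x'|^2,
\end{align*}
where $C$ is absolute. For small $\eta$ both cases give a constant
below $\sqrt{2.46}<D_0$.
\end{proof}

\subsection{Manifolds that are close to the models}

\begin{Definition}
A graded manifold $W$ is \emph{$\epsilon$-close to the models} if every
$x\in W$ has an open neighbourhood with a homeomorphism onto an open
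ball of radius $1/\epsilon$ in a model, sending $x$ to the centre. This
\emph{chart} must change lengths by a factor of at most $e^\epsilon$
and the values of $t$ by at most $\epsilon$.
\end{Definition}

Suppose that $W$ agrees with a product $L\times\R$, with $L$ closed,
below some level of $t$. We write $\widehat W$ for the length space
obtained from $W$ with the weighted metric by adding the apex $o$ of
$\Cone(L)$. We patch the maps of the models with a partition of unity,
as is usual in coarse geometry (see Dadarlat and Guentner \cite{DG}).
No factor is lost, because points in unrelated charts can be joined
through $o$.

\begin{Proposition}\label{localglobal}
Let $D>\pi/2$. There is an $\epsilon=\epsilon(m,D)>0$ such that
$c(\widehat W)<D$ whenever $W$ as above is $\epsilon$-close to the
models. If no thin models are used, the same holds for every $D>D_0$.
\end{Proposition}

\begin{proof}
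Let $D_*$ be $\pi/2$ or $D_0$ respectively, let $d$ be the distance in
$\widehat W$, and put $\Lambda=\epsilon^{-1/2}$. The terms $o(1)$ tend
to $0$ with $\epsilon$, at a rate depending only on $m$. Balls are
unweighted.

{\bf Step 1.} (Distances.) From $x$, follow the path of Lemma
\ref{modelmaps} in the chart centred at $x$ until $t$ has dropped by
$\Lambda$, and repeat from the endpoint. Summing a geometric series
gives
\begin{align}
d(x,o)\leq(1+2\eta+o(1))\,r(x).\label{apex}
\end{align}
Let $x,x'$ lie within $2\Lambda$ of the centre of a chart with model
$Z$. We claim that
\begin{align}
d(x,x')\leq(1+o(1))\,d^t_Z(x,x').\label{compare}
\end{align}
Take a path between the two points in $Z$, of weighted length $\ell$.
If it stays in the chart, transfer it to $W$. If not, it has an initial
and a final arc in the chart, each of unweighted length at least
$1/(2\epsilon)$. Each of these contains a point with
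$r\leq2\epsilon\ell$. By \eqref{apex} those two points can be joined
through $o$ at a cost of $O(\epsilon\ell)$. This proves
\eqref{compare}.

{\bf Step 2.} (The map.) Choose a maximal $\Lambda$-separated set
$\{x_i\}$ in $W$. Put
\begin{align*}
\psi_i=\max\{0,2\Lambda-\operatorname{dist}(\cdot,x_i)\},\qquad
\phi_i=\psi_i\Big/\Big(\sum\nolimits_j\psi_j^2\Big)^{1/2}.
\end{align*}
Each model is isometric to a convex hypersurface, so it has nonnegative
curvature. By volume comparison, at most $C(m)$ of the $\psi_i$ are
nonzero near any point. The denominator is at least $\Lambda$. Hence
$\phi=(\phi_i)$ is a $C(m)/\Lambda$-Lipschitz map to the unit sphere of
$\ell^2$. Let $F_i$ be the map of Lemma \ref{modelmaps} composed with
the chart centred at $x_i$, and put
\begin{align*}
F=\bigoplus\nolimits_i\phi_iF_i,\qquad F(o)=0.
\end{align*}
We have $|F_i|=(1+o(1))r$. Differentiating along paths shows that $F$
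is $(1+o(1))$-Lipschitz for $d$. By \eqref{compare},
$|F_i(x)-F_i(x')|\geq(1-o(1))\,d(x,x')/D_*$ on the support of $\phi_i$.
The same argument gives this on the $1$-neighbourhood of the support.

{\bf Step 3.} (The lower bound.) Let $s$ be the unweighted distance of
$x,x'$. If $s\leq1$, then $F(x)-F(x')$ differs from
$\bigoplus\phi_i(x')(F_i(x)-F_i(x'))$ by at most $Crs/\Lambda$. This is
$o(1)\,d(x,x')$ by \eqref{weighted}, which gives the required bound.

If $s\geq1$, put $\sigma=\sum\phi_i(x)\phi_i(x')\in[0,1]$. Expanding
the square gives
\begin{align*}
|F(x)-F(x')|^2=\sum_i\phi_i(x)\phi_i(x')|F_i(x)-F_i(x')|^2
+(1-\sigma+o(1))(r^2+r'^2).
\end{align*}
By \eqref{weighted} and \eqref{apex} we have
$\frac18(r^2+r'^2)\leq d(x,x')^2\leq D_0^2(r^2+r'^2)$. So the right
hand side is at least $(1-o(1))\,d(x,x')^2/D_*^2$.
\end{proof}

\subsection{Tame links and admissible manifolds}
Let $D>D_0$.

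\begin{Definition}
A closed Riemannian manifold $L$ is \emph{$D$-tame} if
$c(\Cone(\lambda L))<D$ for all $\lambda\geq1$. A compact connected
manifold $H$ is \emph{$D$-admissible} if it is the core of a manifold
$X$ with $c(X)<D$ and a conical end over a $D$-tame metric on
$\partial H$. For closed $H$ this just means that $c(H)<D$ for some
metric.
\end{Definition}

The unit sphere is $D$-tame by Lemma \ref{linkmaps}. Taking $X=\R^m$,
we see that the $m$-ball is $D$-admissible.

\begin{Lemma}\label{tame}
For every closed Riemannian manifold $L$, the manifold $\lambda L$ is
$D$-tame for large $\lambda$. If $H$ is $D$-admissible, then the link
of $X$ can be taken to be any $D$-tame metric on $\partial H$.
\end{Lemma}

\begin{proof}
For large $\lambda$ the product $\lambda L\times\R$ is $\epsilon$-close
to the model $\R^{m-1}\times\R$. This holds uniformly over compact
families of metrics, so Proposition \ref{localglobal} gives the first
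claim for such families too. Now join two tame metrics as follows.
Enlarge the first by a large factor, interpolate linearly to the
enlarged second one, and shrink again. Corollary \ref{changelink}
applies to this path.
\end{proof}

\begin{Lemma}\label{conclude}
A $D$-admissible manifold has a smooth embedding of distortion less
than $D$ in some $\R^N$.
\end{Lemma}

\begin{proof}
The radial retraction of $X$ onto the core $H$ is $1$-Lipschitz. So the
inner metric of $H$ is the restriction of that of $X$, and $c(H)<D$.
Apply Proposition \ref{smoothing}.
\end{proof}

\section{Distortion of simply connected manifolds}\label{high}

\begin{Proposition}\label{handle}
Let $D>D_0$ and let $H$ be $D$-admissible. If $H'$ is obtained from $H$
by attaching a handle of index $k\geq2$, then $H'$ is $D$-admissible.
\end{Proposition}

\begin{proof}
Put $L=\partial H$, $l=m-k$ and $Q=Q_1$. The handle is attached along
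an embedding $\partial Q\times\R^l\subset L$. Choose a smooth metric
$g$ on $L$ that is the product metric where the coordinate $y\in\R^l$
satisfies $|y|\leq3$.

Choose a closed domain $P\subset\R^l\times\R$, with coordinates
$(y,z)$, that has smooth boundary and is preserved by decreasing $z$.
We require that $P$ contains $\{z\leq0\}\cup\{|y|\geq1\}$ and agrees
with $\{|y|\geq1\}$ for $z\geq1$. Thus its complement is a vertical
half-infinite tube with a rounded bottom. For $l=0$ take
$P=\{z\leq0\}$. Define $W$ by removing
$\partial Q\times(\R^{l+1}\setminus P)$ from $L\times\R$ and gluing in
$Q\times\partial P$. Over $|y|\leq3$ it is $\partial(Q\times P)$. It
agrees with $L\times\R$ for $z<0$ and with $L'\times\R$ for $z>1$,
where $L'=\partial H'$. It is the trace of the surgery, with infinite
collars added.

Let $\chi\colon\R^l\times\R\to[0,1]$ be smooth, with compact support in
$\{|y|<2\}$, and equal to $1$ near $\{|y|\leq1,\ 0\leq z\leq1\}$. For
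$\lambda\geq1$ put $\rho=\eta^\chi\lambda^{1-\chi}$. Give $W$ the
grading $t=\lambda z$ and the metric induced by
\begin{align*}
\rho(y,z)^2g_Q+\lambda^2(dy^2+dz^2)\quad\text{over }|y|\leq3,\qquad
\lambda^2(g+dz^2)\quad\text{elsewhere.}
\end{align*}

We claim that, for fixed $\epsilon$ and large $\lambda$, the manifold
$W$ is $\epsilon$-close to models that are not thin. Away from
$\{|y|\leq2\}$ it is a fixed smooth metric enlarged by $\lambda$, so it
is close to $\R^{m-1}\times\R$. Consider a ball of radius $2/\epsilon$
centred over $\{|y|\leq2\}$. On it $\log\rho$ varies by
$O(\lambda^{-1}\log\lambda)$, and $\rho\geq\eta$. If its projection to
$\lambda P$ misses the boundary, we obtain a cylinder of type (A).
Otherwise straighten $\lambda P$ locally to a tangent half-space, by a
map that tends to the identity in $C^1$ as $\lambda\to\infty$. If the
point of tangency has $z\leq1$, then $\rho=\eta$ near it and we obtain
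(D). If it has $z>1$, then the half-space is vertical and we obtain
(B). This proves the claim.

By Proposition \ref{localglobal}, $c(\widehat W)<D$. Near its apex
$\widehat W$ is $\Cone(\lambda L)$. Near infinity it is
$\Cone(\lambda L')$, for a metric on $L'$ independent of $\lambda$. By
Lemma \ref{tame} both links are tame for large $\lambda$, and $H$ is
the core of a manifold with $c<D$ and a conical end over $\lambda L$.
Proposition \ref{gluing} inserts this core at the apex and finishes the
proof.
\end{proof}

\begin{Theorem}\label{simplyconnected}
Let $M$ be a compact connected smooth manifold of dimension at least
two that has a handle decomposition without $1$-handles. Then for every
$D>D_0$ it has a smooth embedding of distortion less than $D$ in some
$\R^N$. In particular,
\begin{align*}
\delta_*(M)\leq D_0<\pi/2
\end{align*}
for every simply connected closed smooth manifold of positive dimension
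$m\neq4$.
\end{Theorem}

\begin{proof}
The manifold is obtained from a ball by attaching handles of index at
least two. Apply Proposition \ref{handle} and Lemma \ref{conclude}. A
simply connected closed manifold of dimension $m\geq5$ has such a
decomposition by Smale's theorem \cite[Theorem 8.1]{Mil}. For $m=2,3$
it is a sphere, by Perelman's theorem when $m=3$ (see \cite{MT}).
\end{proof}

\section{Distortion of manifolds with arbitrary fundamental
group}\label{low}

The models (B) and (D) have no analogue for $k=1$, since $S^0$ is
disconnected. We obtain $1$-handles instead from disc bundles over a
round circle, which we then join by boundary connected sums. In this
section $D>\pi/2$.

\subsection{Disc bundles over the circle}

\begin{Proposition}\label{circle}
The M\"obius band is $D$-admissible. So is every disc bundle over the
circle of total dimension $m\geq3$.
\end{Proposition}

\begin{proof}
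Consider the open M\"obius band
$\{(se^{i\theta},e^{2i\theta})\mid s,\theta\in\R\}\subset\C^2$. Its
metric is $ds^2+(4+s^2)d\theta^2$. Any two points have coordinates with
$\psi=|\theta-\theta'|\leq\pi/2$. Their squared outer distance is
$J+4\sin^2\psi$, where $J=(s-s')^2+4ss'\sin^2(\psi/2)$. The path that
is linear in $(s,\theta)$ has squared length at most $I+4\psi^2$, where
\begin{align*}
I=(s-s')^2+\tfrac13\psi^2(s^2+ss'+s'^2).
\end{align*}
If $ss'\geq0$, then
$I=(1+\psi^2/3)(s-s')^2+\psi^2ss'\leq\frac{\pi^2}4J$. If $ss'<0$, then
$I\leq(2+\psi^2/6)(s^2+s'^2)\leq\frac{\pi^2}4J$. Also
$\psi\leq\frac\pi2\sin\psi$. So the distortion is at most $\pi/2$. The
metric is asymptotic to the cone over the unit circle, which is tame. A
change with bilipschitz constant close to $1$ makes the end exactly
conical.

Now let $m\geq3$, and let $E\subset S^1\times\R^n$ be a vector
subbundle of rank $m-1$. For small $\zeta>0$ let $X$ be the set of
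$(p,v)\in\R^2\times\R^n$ with $v\in E_{p/|p|}$ and either
\begin{align*}
|p|\geq1,\ |v|=\zeta|p|\quad\text{(the side)},\qquad\text{or}\qquad
|p|=1,\ |v|\leq\zeta\quad\text{(the cap)}.
\end{align*}
It has a conical end, and its core is the disc bundle of $E$. We show
that $\delta(X)\leq\pi/2+o(1)$ as $\zeta\to0$.

Join $p$ to $p'$ by the segment, replacing any chord of the unit circle
by the shorter arc. This path has length $\ell\leq\frac\pi2|p-p'|$.
Parallel transport of $v/|p|$ along it moves $v$ along a curve of
length at most $C\zeta\ell$. Suppose that both points lie on the side,
or both on the cap. While transporting, move $v/|p|$ at constant speed
along a shortest path in the sphere or disc of the fibre. This gives
\begin{align}
d_{in}\leq\sqrt{\ell^2+\tfrac{\pi^2}4|v-v'|^2}+C\zeta\ell,
\label{bundle}
\end{align}
as required. If $(p,v)$ is on the side and $(p',v')$ on the cap, first
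transport and then move in the disc. This gives
$d_{in}\leq\ell+|v-v'|+C\zeta\ell$. If $|p-p'|\geq\sqrt\zeta$, then
$|v-v'|\leq3\sqrt\zeta|p-p'|$ and we are done. Otherwise
$\ell=(1+o(1))|p-p'|$, and the ratio of the distances is at most
$\sqrt2+o(1)$.

It remains to see that the link is tame. Its enlargements are the sets
$L_\mu=\{|p|=\mu,\ |v|=\mu\zeta\}$ with $\mu\geq(1+\zeta^2)^{-1/2}$.
Let $\epsilon=\epsilon(m,D)$ be given by Proposition
\ref{localglobal}. In a local parallel trivialization of $E$, the
metric of $L_\mu$ is within a factor $1+C\zeta$ of that of
$S^{m-2}_{\mu\zeta}\times\R$. So for small $\zeta$ that proposition
covers all $\mu\geq1/\epsilon$.

For $\mu\leq1/\epsilon$ we use the Gaussian map. The bound
\eqref{bundle} also holds in $L_\mu$, with $\ell$ the length of the
shorter arc from $p$ to $p'$ on the circle of radius $\mu$. Let $s$ be
the outer distance. If $s\leq\sqrt\zeta$, then
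$R\leq d^2/(2-2e^{-s^2/2})\leq\pi^2/4+o(1)$. If $s\geq\sqrt\zeta$, then
$|v-v'|=o(s)$, so $d\leq\frac32s$ unless $s\geq1.9$. Lemma
\ref{numerical}(b) applies to these pairs.
\end{proof}

\subsection{Boundary connected sums}
Here we need maps with a smaller ratio than in Lemma \ref{linkmaps}.
Let $S\subset\R^{m-1}$ be the unit sphere. Let $(e_j)_{j\in\Z}$ be
orthonormal, and let $\gamma_0\colon\R\to\HH$ be the unit speed curve
that runs along the quarter circle from $e_j$ to $e_{j+1}$ on
$[j\pi/2,(j+1)\pi/2]$.

\begin{Lemma}\label{neck}
\begin{enumerate}[1.]
\item For $\rho\geq1$ and $m\geq3$, the cylinder $\rho S\times\R$ has a
$1$-Lipschitz map of ratio $2.04$.
\item The $1$-Lipschitz map $\Gamma_0(u,y)=u\otimes\gamma_0(y)$ on
$S\times\R$ has ratio $2.06$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\theta$ be the angle between $u,u'\in S$, and put $b=|y-y'|$.

1. Write $\rho^2=a+n/2$ with $a\in[1/2,1]$ and $n$ a nonnegative
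integer. The map
\begin{align*}
(\sqrt{1-a},\sqrt a\,u)\otimes
\big(\tfrac1{\sqrt2}(1,u)\big)^{\otimes n}\otimes\gamma(y)
\end{align*}
preserves lengths. By Bernoulli's inequality it has
\begin{align*}
\kappa=\big(1-2a\sin^2\tfrac\theta2\big)
\big(\cos\tfrac\theta2\big)^{2n}e^{-b^2/2}
\leq\big(\cos\tfrac\theta2\big)^{4\rho^2}e^{-b^2/2}\leq e^{-d^2/2}.
\end{align*}
Apply Lemma \ref{numerical}(a).

2. The product $\langle\gamma_0(y),\gamma_0(y')\rangle$ is either $0$
or $\cos b_1\cos b_2$, with $b_1+b_2=b$ and $b_1,b_2\in[0,\pi/2]$. If
$\theta\geq\pi/2$ or $b\geq\pi$, then $\kappa\leq0$ and $R\leq2$.
Otherwise put $x=\cos(b/2)$ and $\alpha=\min\{\theta^2/8,x\}$. Then
\begin{align*}
\kappa\leq x^2\cos\theta\leq x^2(1-4\theta^2/\pi^2)
\leq x^2(1-3.2\alpha).
\end{align*}
The derivative of $s\mapsto\cos(\sqrt s/2)$ is at least $-1/8$, so
$\cos(\min\{d,\pi\}/2)\geq x-\alpha\geq0$. It is therefore enough to
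show that $1.03\kappa-(x-\alpha)^2\leq0.03$. The left hand side is at
most
\begin{align*}
0.03x^2+2\alpha(x-1.648x^2)-\alpha^2.
\end{align*}
The polynomial $1.478x^2-x+0.17$ has negative discriminant, so
$x-1.648x^2\leq0.17(1-x^2)$. Thus the last expression is at most
$0.03x^2+0.17^2(1-x^2)^2\leq0.03$.
\end{proof}

\begin{Proposition}\label{sum}
Let $H_1,H_2$ be $D$-admissible manifolds of dimension $m\geq2$ with
nonempty connected boundaries. Then their boundary connected sum is
$D$-admissible.
\end{Proposition}

\begin{proof}
We construct a space with two cone points, one for each summand.

{\bf Step 1.} (The links.) Let $L_i^\circ$ be $\partial H_i$ with an
open disc removed. Fix a smooth metric on it with a product collar
$S\times[0,3]$. Enlarge it by $\lambda$, but on the collar use
\begin{align*}
dy^2+\lambda^{2\chi(y/\lambda)}g_S,\qquad y\in[0,3\lambda],
\end{align*}
where $\chi$ increases smoothly from $0$ on $[0,1]$ to $1$ on $[2,3]$.
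Let $L_i$ be $L_i^\circ$ closed up by a unit hemisphere, and let
$L=L_1^\circ\cup_SL_2^\circ$. Then $L$ contains
$S\times[-\lambda,\lambda]$, where we take $y\leq0$ on $L_1^\circ$.

For fixed $\epsilon$ and large $\lambda$, every ball of radius
$1/\epsilon$ in $L$ is almost isometric, as a Riemannian manifold, to a
ball in $\R^{m-1}$ or in $\rho S\times\R$ with $\rho\geq1$. For $L_i$
we also need the model link (C). These properties are preserved by
enlargement. So $L,L_1,L_2$ are $D$-tame by Proposition
\ref{localglobal}. Below, $o(1)$ refers to $\epsilon\to0$, with
$\lambda$ large in terms of $\epsilon$.

{\bf Step 2.} (The cone $Y=\Cone(L)$.) Take functions $\phi_j$ on $L$
as in Step 2 of the proof of Proposition \ref{localglobal}. Replace
those whose support meets $\{|y|\leq\pi/2\}$ by a single function
$\phi_0$, the square root of the sum of their squares. It is supported
in $S\times[-\lambda,\lambda]$ and equals $1$ for $|y|\leq\pi/2$. Each
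remaining support lies in just one $L_i^\circ$. On it let $\Gamma_j$ be
the chart composed with $\gamma$ or with the map in part 1 of Lemma
\ref{neck}. Put
\begin{align*}
\Gamma=\phi_0\Gamma_0\oplus\bigoplus\nolimits_{j\neq0}\phi_j\Gamma_j.
\end{align*}
This map is $(1+o(1))$-Lipschitz. For small $\epsilon$ all the
$\Gamma_j$ have ratio $2.06$ with respect to $d=d_L$. That is, their
inner products are at most $1-(1-\cos\min\{d,\pi\})/2.06$. This number
is positive and $\sum\phi_j(x)\phi_j(x')\leq1$, so $\Gamma$ has ratio
$2.06$ as well.

The cone $Y$ is the union of the cones $A_i$ over the $L_i^\circ$. They
meet in the cone over $S$, which is the Euclidean space $V=\R^{m-1}$.
Write $r\Gamma=(q,n)$, where $q\in V$ is the component in
$V\otimes e_0$. Then $q=r\cos(y)\,u$ for $|y|\leq\pi/2$, and $q=0$
elsewhere. This gives the following facts.
\begin{itemize}
\item The map $q$ is a $1$-Lipschitz retraction of $Y$ onto $V$.
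\item A point $x\in A_i$ is joined to $q(x)$ in $A_i$ by a segment of
length $a(x):=|n(x)|$. This length is $r\sin|y|$ for $|y|\leq\pi/2$,
and $r$ elsewhere.
\item The sets $n(A_1)$ and $n(A_2)$ are orthogonal.
\end{itemize}

{\bf Step 3.} (Splitting the apex.) Cut $Y$ along $V$ and insert a flat
slab:
\begin{align*}
X=(A_1\times\{-1\})\cup(V\times[-1,1])\cup(A_2\times\{1\})
\subset Y\times\R.
\end{align*}
Give $X$ its inner metric $d_X$, let $\tau$ be the last coordinate, and
put
\begin{align*}
F=\Big(q,\ \tfrac{\sqrt{21}}5\,n,\ \tau\big(1+\tfrac25a\big)\Big).
\end{align*}
This map is $(1+o(1))$-Lipschitz on each of the three pieces, hence on
$X$. We claim that $d_X\leq\frac\pi2e$, where $e=|F(x)-F(x')|$.

Put $E=|(q,n)-(q',n')|$, $h=|\tau-\tau'|$ and $w=a+a'$. By the first
fact above, the $A_i$ are convex in $Y$. So we may follow a shortest
path in $Y$ and cross the slab at most once. We may also go to $q$,
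cross the slab in a straight line to $q'$, and continue from there.
These two paths give
\begin{align}
d_X\leq\sqrt{2.06}\,E+h,\qquad d_X\leq w+\sqrt{|q-q'|^2+h^2}.
\label{twopaths}
\end{align}
If both points lie in the same $A_i$, then $h=0$ and
$e^2\geq\frac{21}{25}E^2$. The claim follows from
$2.06\cdot\frac{25}{21}<\pi^2/4$. For all other pairs $n\perp n'$, and
\begin{align*}
E^2=|q-q'|^2+a^2+a'^2,\qquad
e^2=E^2+h^2+\tfrac45hw+\tfrac8{25}aa'.
\end{align*}
Suppose that $w\leq0.7E$. Then $w\leq0.7e$, and the second path in
\eqref{twopaths} gives
\begin{align*}
d_X\leq w+\sqrt{e^2-w^2/2}\leq(0.7+\sqrt{0.755})\,e\leq1.57e,
\end{align*}
since $w+\sqrt{e^2-w^2/2}$ increases with $w$ in this range. Suppose
that $w\geq0.7E$. Then $e^2\geq E^2+0.56Eh+h^2$, and the first path
gives
\begin{align*}
\tfrac{\pi^2}4e^2-d_X^2\geq0.4E^2-1.5Eh+1.46h^2\geq0.
\end{align*}
This proves the claim. Hence $c(X)<D$ for small $\epsilon$.

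{\bf Step 4.} (The end and the cone points.) The space $X$ is
asymptotic to $Y$ at infinity. To see this, use the coordinates
$(q,\pm a)$ on the sector $|y|\leq\pi/4$ of $Y$, with the sign of $y$.
The coefficients of the metric are continuous, homogeneous of degree
zero, and Euclidean along $V$. On the corresponding part of $X$ use
$(q,\sigma)$, where $\sigma=\tau(1+a)$. Let $\xi$ be a smooth odd
function equal to $1$ on $[1/2,\infty)$. For large $|q|$ the map
$(q,\sigma)\mapsto(q,\sigma-\xi(\sigma/|q|))$ agrees with the
projection $X\to Y$ where $|\sigma|\geq|q|/2$, and its differential
tends to the identity. So a change of the metric with bilipschitz
constant close to $1$ makes the end exactly conical over $L$.

Near the two points $(o,\mp1)$ the space $X$ is the union of $A_i$ and
a Euclidean half-space, that is, $\Cone(L_i)$. By Lemma \ref{tame} and
Proposition \ref{gluing} we can insert $H_1$ and $H_2$ at these points,
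keeping $c<D$. The hyperplane $V\times\{0\}$ divides the result into
two parts. They are the interiors of $H_1$ and $H_2$, each with a
half-ball at the boundary removed. So the result is the interior of the
boundary connected sum, with a conical end over the tame link $L$.
\end{proof}

\subsection{The main theorem}

\begin{Theorem}\label{main}
Let $M$ be a connected smooth manifold that is either closed of
positive dimension, or compact of dimension at least three. For every
$D>\pi/2$ it has a smooth embedding of distortion less than $D$ in some
$\R^N$. If $M$ is not simply connected, then
\begin{align*}
\delta_*(M)=\pi/2.
\end{align*}
\end{Theorem}

\begin{proof}
Let $m\geq3$. Take a handle decomposition with a single $0$-handle,
ordered by index. The union of the $0$-handle and the $1$-handles is a
ball or a boundary connected sum of disc bundles over the circle. It is
$D$-admissible by Propositions \ref{circle} and \ref{sum}. Hence $M$ is
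$D$-admissible by Proposition \ref{handle}, and Lemma \ref{conclude}
gives the embedding.

A closed nonorientable surface is a boundary connected sum of M\"obius
bands with one $2$-handle attached, so the same proof applies. For
$S^1$ and $S^2$ take the round embedding. Orientable surfaces of
positive genus embed in $\R^3$ with distortion arbitrarily close to
$\pi/2$ by \cite[Proposition 1]{BSZ}. The surfaces constructed there
are glued from pieces of tori and cylinders along smooth curves, so
Remark \ref{conventions} and Proposition \ref{smoothing} give smooth
embeddings.

The last statement now follows from \eqref{gromov}.
\end{proof}

Together with Theorem \ref{simplyconnected} this gives a dichotomy.

\begin{Corollary}
Let $M$ be a closed connected smooth manifold of positive dimension
$m\neq4$. Then $\delta_*(M)\leq D_0$ if $M$ is simply connected, and
$\delta_*(M)=\pi/2$ if it is not.
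\end{Corollary}

\begin{Remark}
For a simply connected closed smooth $4$-manifold we obtain
$\delta_*\leq\pi/2$ in general. We obtain $\delta_*\leq D_0$ if it is
homeomorphic to one without $1$-handles. The proofs do not control $N$,
and they do not determine the exact value of $\delta_*$ in the simply
connected case.
\end{Remark}

\section{The case of finite complexes}\label{complexes}

Up to homotopy, both theorems extend to all finite complexes, with no
exception in dimension four.

\begin{Corollary}
Let $K$ be a finite connected CW complex and let $D>\pi/2$. Then $K$ is
homotopy equivalent to a compact smooth submanifold with boundary of
some $\R^N$ that has distortion less than $D$. The distortion can be
made less than $\pi/2$ if and only if $K$ is simply connected.
\end{Corollary}

\begin{proof}
In large dimension $K$ is homotopy equivalent to a compact manifold
with one handle of index $j$ for each $j$-cell. If $K$ is simply
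connected, we may first replace it by a homotopy equivalent finite
complex without $1$-cells. Apply Theorems \ref{main} and
\ref{simplyconnected}, and \eqref{gromov}.
\end{proof}

Up to homeomorphism, Theorem \ref{main} already fails for graphs.

\begin{Example}
The wedge of three circles has $\delta_*>\pi/2$. Suppose that it has
embeddings of distortion at most $\pi/2+1/j$ for all $j$. Scale each so
that the shortest of the three loops has length $2\pi$. In its inner
metric each image then contains the same graph $G$, a circle of length
$2\pi$ with four unit segments attached at one point. Passing to a
limit of the outer distances on $G$, we obtain $F\colon G\to\HH$ with
$\frac2\pi d\leq|F(x)-F(x')|\leq d$.

On the circle put $f(\theta)=\frac12(F(\theta)-F(\theta+\pi))$. Then
$|f|\geq1$, and Wirtinger's inequality gives
\begin{align*}
2\pi\leq\int|f|^2\leq\int|\dot f|^2\leq\int|\dot F|^2\leq2\pi.
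\end{align*}
So $|f|=1$, and after a translation $F=f$ on the circle. Let $p$ be the
image of the vertex. Let $p+z_1,\dots,p+z_4$ be the images of the
points at distance $h$ from it on the four segments. Then $|z_i|\leq h$.
Comparing with the antipodal point $-p$ gives $|2p+z_i|\geq2+2h/\pi$,
so $\langle z_i,p\rangle\geq2h/\pi-h^2/4$. Therefore
\begin{align*}
\frac{16}{\pi^2}h^2\leq\frac16\sum_{i<j}|z_i-z_j|^2
=\frac16\Big(4\sum_i|z_i|^2-\Big|\sum_iz_i\Big|^2\Big)
\leq\frac83\Big(1-\frac4{\pi^2}\Big)h^2+O(h^3).
\end{align*}
Letting $h\to0$ we get $\pi^2\geq10$, which is false.
\end{Example}

\end{document}
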